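\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
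\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title{Noncommutative resolutions of unions of smooth varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the coordinate ring of every hyperplane arrangement
has a maximal Cohen--Macaulay generator
whose endomorphism ring has finite global dimension,
and we give a sharp bound for this dimension.
More generally,
a noetherian ring of finite Krull dimension
has a generator with an endomorphism ring of finite global dimension
whenever its quotients by the associated primes are regular.
Regularity of the normalization is not sufficient.
\end{abstract}

\maketitle

\section{Introduction}\label{sc:introduction}

A \emph{generator} over a commutative noetherian ring $R$
is a finitely generated module $M$
such that $R$ is a direct summand of a finite direct sum of copies of $M$.
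We say that a generator $M$ gives a \emph{noncommutative resolution} of $R$
if $\End_R(M)$ has finite global dimension.
Perfect complexes over $R$ then form a full subcategory
of the derived category of $\End_R(M)$.
This notion is a weakening of Van den Bergh's
noncommutative crepant resolutions~\cite{VdB}.
It is studied in~\cite{DITV},
where $M$ is allowed to be any faithful module.
We insist on generators,
since otherwise a finite regular normalization would already be a resolution,
and it forgets how the components of $\Spec R$ are glued together.

Noncommutative resolutions exist for artinian rings by Auslander~\cite{Aus},
and for reduced complete local rings of dimension one
by Iyama~\cite{Iya} and Leuschke~\cite{Leu}.
In dimension two there are obstructions coming from
Grothendieck groups~\cite{DITV}.
Dao, Faber and Ingalls~\cite{DFI} took up the existence problem
for non-normal rings, in particular for free divisors,
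and solved it for the union of the coordinate hyperplanes.
Buchweitz, Faber and Ingalls~\cite{BFI} solved it
for discriminants of finite groups generated by reflections of order two.
To our knowledge,
the problem has remained open for general hyperplane arrangements.

We solve it for a much larger class of rings.
The hypothesis concerns the components one at a time,
and nothing is assumed about their intersections.

\begin{theorem}\label{th:main}
Let $R$ be a noetherian ring of finite Krull dimension
such that $R/\fp$ is regular for every associated prime $\fp$ of $R$.
Then there is a chain
\begin{align}\label{eq:chain}
  R = J_0 \supsetneq J_1 \supsetneq \cdots \supsetneq J_n = 0
\end{align}
of ideals such that the generator
\begin{align}\label{eq:M}
  M = \bigoplus_{k=1}^n R/J_k
\end{align}
gives a noncommutative resolution of $R$.
If $R$ is reduced and $\fp_1, \ldots, \fp_n$ are its minimal primes in any order,
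then one can take $J_k = \fp_1 \cap \cdots \cap \fp_k$,
and one has
\begin{align}
  \gldim \End_R(M) \le \sum_{k=1}^n \dim R/\fp_k + 2(n-1).
\end{align}
\end{theorem}

Theorem~\ref{th:main} applies,
over any field,
to all arrangements of linear subspaces
and to all quotients of polynomial rings by monomial ideals.
In particular, it applies to all Stanley--Reisner rings.
For an artinian local ring,
our chain consists of the powers of the maximal ideal,
and $M$ is the module used by Auslander.

For hypersurfaces,
the resolution is Cohen--Macaulay,
and its global dimension is bounded
independently of the number of components.

\begin{theorem}\label{th:arrangement}
Let $S$ be a regular domain of finite Krull dimension,
and let $f_1, \ldots, f_n$ be nonzero non-units of $S$,
not necessarily distinct,
such that each $S/(f_i)$ is regular.
Set $R = S/(f_1 \cdots f_n)$ and $d = \dim R$.
\begin{enumerate}
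\item\label{it:upper}
The generator $M = \bigoplus_{k=1}^n S/(f_1 \cdots f_k)$
and the algebra $\End_R(M)$
are maximal Cohen--Macaulay $R$-modules, and
\begin{align}
  \gldim \End_R(M) \le d+2.
\end{align}
\item\label{it:lower}
Assume that $S = \bfk[x_0, \ldots, x_d]$ for a field $\bfk$,
that the $f_i$ are pairwise non-proportional linear forms,
and that four of them lie in a two-dimensional vector space.
Then $\gldim \End_R(N) \ge d+2$ for every generator $N$.
\end{enumerate}
\end{theorem}

When $R$ is a reduced plane curve singularity,
the module in Theorem~\ref{th:arrangement}
is the cluster tilting module
of Burban, Iyama, Keller and Reiten~\cite{BIKR}.

One may ask whether the hypothesis of Theorem~\ref{th:main}
can be replaced by the regularity of the normalization,
or whether the embedded primes can be ignored.
Both answers are negative.

\begin{theorem}\label{th:counterexample}
Set $f = y_1^3 + y_2^3 + y_3^3$.
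The hypersurface domain
\begin{align}\label{eq:R1}
  R_1 = \bC[[x,y_1,y_2,y_3,z]] / (z^2 - x f^2)
\end{align}
has a regular normalization,
and the ring
\begin{align}\label{eq:R2}
  R_2 = \bC[[y_1,y_2,y_3,z]] / (z^2, z f)
\end{align}
is regular modulo its nilradical.
Neither ring has a generator giving a noncommutative resolution.
\end{theorem}

After the substitution $x = w^2$,
the hypersurface~\eqref{eq:R1} becomes the union
of the two smooth hypersurfaces $z = \pm w f$,
to which Theorem~\ref{th:arrangement} applies.
The failure for $R_1$ comes from the monodromy exchanging the two branches,
which makes the class group of the double locus
visible in the Grothendieck group of any resolution.

Section~\ref{sc:two} explains the construction for two hypersurfaces.
In Section~\ref{sc:chains},
we filter the endomorphism algebra attached to an arbitrary chain of ideals,
and deduce Theorem~\ref{th:main}.
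Theorem~\ref{th:arrangement} is proved in Section~\ref{sc:hypersurfaces}.
Section~\ref{sc:obstruction} gives a general obstruction,
from which Theorem~\ref{th:counterexample} follows.

\subsection{Notations and Conventions}

Rings denoted by Latin letters are commutative and noetherian.
For ideals $I, J \subset R$,
we write $(I:J) = \{ r \in R \mid r J \subset I \}$.
A finitely generated $R$-module $X$ is \emph{maximal Cohen--Macaulay}
if $\depth X_\fp = \dim R_\fp$ for all $\fp \in \Supp X$.
Direct summands of finite direct sums of copies of $X$
form the category $\add X$.

Modules over noncommutative rings are right modules
unless stated otherwise.
The Grothendieck groups of finitely generated modules
and of finitely generated projective modules
are denoted by $G_0$ and $K_0$.
We use the following standard facts
about a module-finite $R$-algebra $\Gamma$.
Its left, right and weak global dimensions coincide,
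and they do not increase under localization of $R$.
If $R$ is local,
then $\gldim \Gamma$ is the maximum
of the projective dimensions of the simple modules,
and it is unchanged by completion.

\section{The union of two hypersurfaces}\label{sc:two}

Consider the case $n=2$ of Theorem~\ref{th:arrangement},
so that $R = S/(f_1 f_2)$ and $M = S/(f_1) \oplus R$.
One has
\begin{align}
  \Gamma = \End_R(M) =
  \begin{bmatrix}
    S/(f_1) & S/(f_1) \\
    f_2 R & R
  \end{bmatrix}.
\end{align}
Let $e_1$ and $e_2$ be the diagonal idempotents.
The idempotent $e_2$ cuts $\Gamma$ into the rings
\begin{align}
  e_2 \Gamma e_2 = R, \qquad
  \Gamma / \Gamma e_2 \Gamma = S/(f_1,f_2)
\end{align}
of the union and the intersection,
both of which can be very singular.
The idempotent $e_1$ cuts it into the regular rings
\begin{align}
  e_1 \Gamma e_1 = S/(f_1), \qquad
  \Gamma / \Gamma e_1 \Gamma = S/(f_2).
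\end{align}
Moreover, the first row $e_1 \Gamma$ is free over $e_1 \Gamma e_1$,
and the multiplication
$\Gamma e_1 \otimes_{e_1 \Gamma e_1} e_1 \Gamma \to \Gamma$
is injective.
These properties imply that $\Gamma$ has finite global dimension
(see Lemma~\ref{lm:idempotent} below),
and the intersection plays no role in the argument.
The next section iterates this observation.

\section{Endomorphism algebras of chains of ideals}\label{sc:chains}

Let $R$ be any noetherian ring with a chain~\eqref{eq:chain} of ideals.
Set
\begin{align}
  M_k = R/J_k, \qquad
  \Gamma = \End_R \left( \bigoplus_{k=1}^n M_k \right), \qquad
  A_j = R / (J_j : J_{j-1}),
\end{align}
and let $e_k \in \Gamma$ be the projection to $M_k$.
Evaluation at $1$ gives an identification
\begin{align}\label{eq:Hom}
  e_k \Gamma e_l = \Hom_R(M_l, M_k) = (J_k : J_l)/J_k,
\end{align}
under which composition is induced by the multiplication of $R$.
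If $l \ge k$, then~\eqref{eq:Hom} is $R/J_k$,
generated by the natural surjection $\pi_{kl} \colon M_l \to M_k$.

We filter $\Gamma$ by the ideals
\begin{align}
  \fa_j = \Gamma (e_1 + \cdots + e_j) \Gamma,
  \qquad
  0 = \fa_0 \subset \fa_1 \subset \cdots \subset \fa_n = \Gamma,
\end{align}
and write $\Gamma_j = \Gamma / \fa_{j-1}$ for $1 \le j \le n$.
For Auslander's module,
this is the heredity chain found by Dlab and Ringel~\cite{DR}.
The following lemma shows that
the properties of this chain which we need
hold without any assumption on the ideals.

\begin{lemma}\label{lm:layers}
For $1 \le j \le n$, one has $e_j \Gamma_j e_j = A_j$,
the left $A_j$-module $e_j \Gamma_j$ is free of finite rank,
and multiplication gives an isomorphism
\begin{align}\label{eq:layer}
  \Gamma_j e_j \otimes_{A_j} e_j \Gamma_j
  \xrightarrow{\ \sim \ }
  \Gamma_j e_j \Gamma_j = \fa_j / \fa_{j-1}
\end{align}
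of $\Gamma$-bimodules.
\end{lemma}

\begin{proof}
The component $e_k \Gamma_j e_l$ vanishes unless $k, l \ge j$,
so assume $k, l \ge j$.
For $i < j$, the module $\Hom_R(M_l, M_i)$ is generated by $\pi_{il}$.
Hence the maps $M_l \to M_k$ factoring through $M_i$
form the submodule $(J_k : J_i)/J_k$ of~\eqref{eq:Hom}.
These submodules increase with $i$, and $(J_k : J_0) = J_k$.
Therefore
\begin{align}\label{eq:entries}
  e_k \Gamma_j e_l = (J_k : J_l) / (J_k : J_{j-1}).
\end{align}
Taking $k = j$, one finds $e_j \Gamma_j e_l = A_j$ for all $l \ge j$.
Thus $e_j \Gamma_j e_j = A_j$,
and $(\pi_{jl})_{l=j}^n$ is a basis of $e_j \Gamma_j$ over $A_j$.
In terms of this basis,
the multiplication
$e_k \Gamma_j e_j \otimes_{A_j} e_j \Gamma_j e_l \to e_k \Gamma_j e_l$
is the inclusion
\begin{align}
  (J_k : J_j) / (J_k : J_{j-1}) \subset (J_k : J_l) / (J_k : J_{j-1}).
\end{align}
So~\eqref{eq:layer} is injective, and it is surjective by definition.
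\end{proof}

The next lemma is the usual inductive step
for quasi-hereditary algebras,
with a regular ring in place of a semisimple one.

\begin{lemma}\label{lm:idempotent}
Let $\Lambda$ be a noetherian ring and $e \in \Lambda$ be an idempotent
with $\Lambda e \Lambda \ne \Lambda$.
Assume that $e \Lambda$ is a free left $e \Lambda e$-module
and that the multiplication
$\Lambda e \otimes_{e \Lambda e} e \Lambda \to \Lambda$ is injective.
Then
\begin{align}
  \gldim \Lambda \le \gldim e \Lambda e + \gldim \Lambda / \Lambda e \Lambda + 2.
\end{align}
\end{lemma}

\begin{proof}
We may assume that
$a = \gldim e \Lambda e$ and $b = \gldim \Lambda/\Lambda e \Lambda$ are finite.
The functor $F = (-) \otimes_{e \Lambda e} e \Lambda$
is exact and preserves projective modules,
so that $\pd_\Lambda F(L) \le a$ for every $e \Lambda e$-module $L$.
Since $\Lambda e \Lambda \simeq F(\Lambda e)$,
one has $\pd_\Lambda \Lambda/\Lambda e \Lambda \le a+1$.
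By change of rings,
every $\Lambda$-module annihilated by $e$
has projective dimension at most $a+b+1$.
For any $\Lambda$-module $X$,
multiplication gives an exact sequence
\begin{align}
  0 \to X' \to F(Xe) \to X \to X'' \to 0
\end{align}
in which $X'$ and $X''$ are annihilated by $e$.
It follows that $\pd_\Lambda X \le a+b+2$.
\end{proof}

\begin{proposition}\label{pr:chain}
One has $\gldim \Gamma \le \sum_{j=1}^n \gldim A_j + 2(n-1)$.
\end{proposition}

\begin{proof}
Since $\Gamma_{j+1} = \Gamma_j / \Gamma_j e_j \Gamma_j$,
Lemmas~\ref{lm:layers} and~\ref{lm:idempotent} give
\begin{align}
  \gldim \Gamma_j \le \gldim A_j + \gldim \Gamma_{j+1} + 2
\end{align}
for $j < n$.
The claim follows from $\Gamma_1 = \Gamma$ and $\Gamma_n = A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The global dimension of a regular ring is its Krull dimension.
By Proposition~\ref{pr:chain},
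it suffices to find a chain~\eqref{eq:chain}
such that each $(J_j : J_{j-1})$ belongs to $\Ass R$.

Let $J$ be an ideal and $\fp \in \Supp J$.
Then $(J/\fp J)_\fp \ne 0$ by Nakayama's lemma,
so the annihilator of $J / \fp J$ is contained in $\fp$.
Hence
\begin{align}\label{eq:colon}
  (\fp J : J) = \fp.
\end{align}
Suppose that the chain has been constructed down to an ideal $J \ne 0$,
starting from $J = R$.
Choose a minimal element $\fp$ of $\Supp J$.
Then $\fp \in \Ass J \subset \Ass R$,
and $J_\fp$ has finite length.
Let $m$ be the least integer with $(\fp^m J)_\fp = 0$,
and continue the chain by
\begin{align}
  J \supsetneq \fp J \supsetneq \cdots \supsetneq \fp^m J.
\end{align}
By~\eqref{eq:colon}, each of these steps has colon ideal $\fp$.
The finite set $\Ass R \cap \Supp (\fp^m J)$
is strictly smaller than $\Ass R \cap \Supp J$,
so the process reaches the zero ideal.

If $R$ is reduced and $J_k = \fp_1 \cap \cdots \cap \fp_k$,
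then $J_n = 0$ and $J_{k-1} \not\subset \fp_k$.
Therefore $(J_k : J_{k-1}) = (\fp_k : J_{k-1}) = \fp_k$,
and Proposition~\ref{pr:chain} gives the stated bound.
\end{proof}

\section{Global dimension for unions of hypersurfaces}\label{sc:hypersurfaces}

We keep the notation of Theorem~\ref{th:arrangement},
and set $g_k = f_1 \cdots f_k$ and $g_0 = 1$.
We apply Section~\ref{sc:chains} to the chain $J_k = g_k R$.
Since $S$ is a domain, one has
\begin{align}\label{eq:principal colon}
  (J_k : J_l) = (g_k/g_l) R \qquad \text{for } l \le k.
\end{align}
In particular, $M_k = S/(g_k)$ and $A_j = S/(f_j)$.
Write
\begin{align}
  \Delta_j = e_j \Gamma_j, \qquad \Delta'_j = \Gamma_j e_j.
\end{align}

\begin{lemma}\label{lm:standard}
The right $\Gamma$-module $\Delta_j$ and the left $\Gamma$-module $\Delta'_j$
have projective dimension at most one,
and both are free over $A_j$.
\end{lemma}

\begin{proof}
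The module $\Delta_j$ is free over $A_j$ by Lemma~\ref{lm:layers}.
For $k \ge j$,
equations~\eqref{eq:entries} and~\eqref{eq:principal colon} give
\begin{align}
  e_k \Delta'_j = (g_k/g_j) S \big/ (f_j g_k/g_j) S \simeq A_j,
\end{align}
so $\Delta'_j$ is free as well.

For $j = 1$ both modules are projective over $\Gamma$.
Let $j > 1$.
Every map $M_j \to M_i$ with $i < j$ factors through
the surjection $\pi_{j-1,j} \colon M_j \to M_{j-1}$.
Composition with this surjection therefore identifies
$\Gamma e_{j-1}$ with $\fa_{j-1} e_j$,
and one obtains a projective resolution
\begin{align}
  0 \to \Gamma e_{j-1} \to \Gamma e_j \to \Delta'_j \to 0.
\end{align}
Multiplication by $f_j$ gives an injection $\iota \colon M_{j-1} \to M_j$,
whose image consists of the elements annihilated by $g_{j-1}$.
Hence every map $M_i \to M_j$ with $i < j$ factors through $\iota$.
Composition with $\iota$ identifies $e_{j-1} \Gamma$ with $e_j \fa_{j-1}$,
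and one obtains a projective resolution
\begin{align}
  0 \to e_{j-1} \Gamma \to e_j \Gamma \to \Delta_j \to 0.
\end{align}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:arrangement}\,(\ref{it:upper})]
Each $S/(g_k)$ is a maximal Cohen--Macaulay $R$-module,
and $e_k \Gamma e_l \simeq S/(g_{\min(k,l)})$
by~\eqref{eq:Hom} and~\eqref{eq:principal colon}.
Thus $M$ and $\Gamma$ are maximal Cohen--Macaulay.

Let $X$ be a right $\Gamma$-module and $Y$ be a left $\Gamma$-module,
with free resolutions $P_\bullet$ and $Q_\bullet$.
By~\eqref{eq:layer},
the ideals $\fa_j$ induce a finite filtration of the complex
$P_\bullet \otimes_\Gamma \Gamma \otimes_\Gamma Q_\bullet$
with subquotients
\begin{align}\label{eq:subquotient}
  \left( P_\bullet \otimes_\Gamma \Delta'_j \right)
  \otimes_{A_j}
  \left( \Delta_j \otimes_\Gamma Q_\bullet \right).
\end{align}
By Lemma~\ref{lm:standard},
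the two factors are complexes of free $A_j$-modules in non-negative degrees
whose homology lies in degrees $0$ and $1$.
So~\eqref{eq:subquotient} is their derived tensor product.
Since $\gldim A_j \le d$,
its homology vanishes in degrees greater than $1 + 1 + d$.
Hence $\Tor_i^\Gamma(X,Y) = 0$ for $i > d+2$,
and $\gldim \Gamma \le d+2$.
\end{proof}

For the lower bound we use a part of the theorem of Drozd and Ro\u{\i}ter:
a reduced complete local ring of dimension one and multiplicity at least four
has infinitely many isomorphism classes
of indecomposable maximal Cohen--Macaulay modules
(see~\cite[Chapter~4]{LW}).

\begin{proof}[Proof of Theorem~\ref{th:arrangement}\,(\ref{it:lower})]
Set $\Lambda = \End_R(N)$,
which we may assume to have finite global dimension.
Let $\fq \subset R$ be the prime ideal
generated by the given two-dimensional space of linear forms.
The completion $B$ of $R_\fq$ is a reduced hypersurface
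of dimension one and multiplicity at least four.
Write $N_B = N \otimes_R B$.

We first show $\gldim \Lambda_\fq \ge 3$
by an argument of Auslander~\cite{Aus}.
Suppose that $\gldim \End_B(N_B) = \gldim \Lambda_\fq \le 2$.
Since $B$ is Gorenstein,
every maximal Cohen--Macaulay $B$-module $L$
is the kernel of a map between free modules of finite rank.
As $N_B$ is a generator,
$\Hom_B(N_B, L)$ is the kernel of a map
between projective $\End_B(N_B)$-modules,
and hence is projective.
The functor $\Hom_B(N_B, -)$ is fully faithful,
so $L \in \add N_B$.
By the Krull--Schmidt theorem,
there are only finitely many indecomposable such $L$,
which is a contradiction.

Choose a simple $\Lambda_\fq$-module $X$ with $\pd X \ge 3$,
and a finitely generated $\Lambda / \fq \Lambda$-module $\cX$
with $\cX_\fq \simeq X$.
The ring $R/\fq$ is a polynomial ring in $d-1$ variables.
Take a maximal ideal $\fm \supset \fq$
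such that $\cX_\fm$ is free over $(R/\fq)_\fm$,
and elements $t_1, \ldots, t_{d-1} \in \fm$
lifting a regular system of parameters of $(R/\fq)_\fm$.
They form a regular sequence on $\cX_\fm$.
Passing to the quotient by a regular element of $\fm$
raises the projective dimension
of a nonzero finitely generated $\Lambda_\fm$-module by one,
by the long exact sequence of $\Ext$ groups and Nakayama's lemma.
Therefore
\begin{align}
  \gldim \Lambda
  \ge \pd_{\Lambda_\fm} \cX_\fm / (t_1, \ldots, t_{d-1}) \cX_\fm
  = \pd_{\Lambda_\fm} \cX_\fm + d - 1
  \ge d + 2,
\end{align}
as claimed.
\end{proof}

\section{Class groups of singular loci}\label{sc:obstruction}

Dao, Iyama, Takahashi and Vial~\cite{DITV} observed that
a noncommutative resolution of a local ring
has a finitely generated Grothendieck group,
and used this to restrict the class group of the ring.
We apply their idea to a component of the singular locus,
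which we reach through the Euler pairing at its generic point.

We call a one-dimensional local ring \emph{formally irreducible}
if its completion has exactly one minimal prime
and the localization at this prime is a field.
Embedded primes are allowed.

\begin{lemma}\label{lm:Euler}
Let $B$ be a formally irreducible one-dimensional local ring
which is not regular,
and let $\Lambda = \End_B(N)$ be a noncommutative resolution
given by a generator $N$.
Then there are a simple right $\Lambda$-module $X$
and a simple left $\Lambda$-module $Y$ such that
\begin{align}
  \chi(X,Y) = \sum_i (-1)^i \length_B \Tor_i^\Lambda(X,Y) \ne 0.
\end{align}
\end{lemma}

\begin{proof}
Completion changes neither the simple modules
nor the $\Tor$ groups between them,
so we may assume that $B$ is complete.
Then $\Lambda$ is semiperfect,
and $G_0(\Lambda) = K_0(\Lambda)$ is free of rank $r$,
where $r$ is the number of isomorphism classes
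of indecomposable summands of $N$.

For each simple left module $Y$,
the function $\chi(-,Y)$ is a homomorphism $G_0(\Lambda) \to \bZ$.
The matrix of values of these $r$ homomorphisms
on the $r$ indecomposable projective modules
is diagonal with nonzero diagonal entries,
so they have no common kernel.
If the lemma fails,
it follows that every $\Lambda$-module of finite length
has class zero in $G_0(\Lambda)$.

Let $\fp$ be the minimal prime of $B$.
The category of finitely generated $\Lambda_\fp$-modules
is the quotient of that of finitely generated $\Lambda$-modules
by the modules of finite length.
The localization sequence now gives $G_0(\Lambda) \simeq G_0(\Lambda_\fp)$.
Since $\Lambda_\fp$ is a matrix algebra over the field $B_\fp$,
one has $r = 1$.
As $N$ is a generator, it must be free.
Then $B$ is Morita equivalent to $\Lambda$ and hence regular,
contrary to the assumption.
\end{proof}

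\begin{theorem}\label{th:obstruction}
Let $R$ be a complete local ring
with a generator giving a noncommutative resolution.
Let $\fq$ be a prime of height one
such that $R_\fq$ is formally irreducible and not regular.
If $Z = R/\fq$ is normal,
then $\Cl(Z) \otimes \bQ$ is finite-dimensional.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the resolution.
It is semiperfect and has finite global dimension,
so $G_0(\Lambda) = K_0(\Lambda)$ is finitely generated.
The same holds for its quotient $G_0(\Lambda_s)$
for any $s \in R$,
where the subscript denotes inverting $s$.

Take simple $\Lambda_\fq$-modules $X$ and $Y$
with $c = \chi(X,Y) \ne 0$ as in Lemma~\ref{lm:Euler}.
They are annihilated by $\fq$,
so they are localizations
of finitely generated $\Lambda/\fq\Lambda$-modules $\cX$ and $\cY$.
The groups $T_i = \Tor_i^\Lambda(\cX,\cY)$
are finitely generated $Z$-modules,
and only finitely many of them are nonzero.
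Since $Z$ is an excellent domain,
there is an element $s \in R \setminus \fq$
such that $Z_s$ is regular and every $(T_i)_s$ is free over $Z_s$.
The alternating sum of their ranks is $c$.

Define a homomorphism
\begin{align}
  \psi \colon G_0(\Lambda_s) \to G_0(Z_s) = K_0(Z_s),
  \qquad
  [W] \mapsto \sum_i (-1)^i \left[ \Tor_i^{\Lambda_s}(W, \cY_s) \right].
\end{align}
For a finitely generated projective $Z_s$-module $L$,
the natural map
\begin{align}
  L \otimes_{Z_s} (T_i)_s \to
  \Tor_i^{\Lambda_s} \left( L \otimes_{Z_s} \cX_s, \cY_s \right)
\end{align}
is an isomorphism,
since both sides are additive in $L$
and it is an isomorphism for $L = Z_s$.
Hence $\psi([L \otimes_{Z_s} \cX_s]) = c\,[L]$.
Taking determinants,
one finds that $c \cdot \Pic(Z_s)$ is contained
in the finitely generated group $\det \psi (G_0(\Lambda_s))$.
Thus $\Pic(Z_s) = \Cl(Z_s)$ has finite rank.
The kernel of $\Cl(Z) \to \Cl(Z_s)$ is generated
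by the finitely many prime divisors containing $s$,
so $\Cl(Z)$ has finite rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counterexample}]
Write $y = (y_1,y_2,y_3)$.
In both rings, $\fq = (z,f)$ is a prime of height one.
The quotients
\begin{align}
  Z_1 = \bC[[x,y]]/(f), \qquad Z_2 = \bC[[y]]/(f)
\end{align}
are hypersurfaces which are regular in codimension one,
and hence are normal.

Let $E$ be the smooth plane cubic defined by $f$,
and $C$ be the local ring of the affine cone $\Spec \bC[y]/(f)$ at the vertex.
One has $\Cl(C) \simeq \Pic(E)/\bZ\,[\mathcal{O}_E(1)]$,
which has infinite rank.
A flat local homomorphism of normal noetherian local domains
induces an injection on class groups
(see~\cite[Sections~6 and~10]{Fos} for both facts).
Applying this to $C \to Z_i$,
one sees that $\Cl(Z_1)$ and $\Cl(Z_2)$ have infinite rank.
By Theorem~\ref{th:obstruction},
it remains to check that $(R_i)_\fq$ is formally irreducible and not regular.

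The map $x \mapsto w^2$, $z \mapsto w f$
embeds $R_1$ into the regular ring $\widetilde{R}_1 = \bC[[w,y]]$.
This extension is finite and birational,
so $\widetilde{R}_1$ is the normalization of $R_1$.
The only prime of $\widetilde{R}_1$ over $\fq$ is $(f)$.
Thus $(\widetilde{R}_1)_\fq$ is a discrete valuation ring
finite over $(R_1)_\fq$.
The completion of $(R_1)_\fq$ embeds into the completion of this ring,
and is therefore a domain.
The ring $(R_1)_\fq$ is not regular since $z^2 - x f^2 \in (z,f)^2$.

In $(R_2)_\fq$, the element $z$ is nonzero and nilpotent,
so this ring is not regular.
The quotient of its completion by $z$ is a discrete valuation ring
with uniformizer $f$.
Hence $(z)$ is the only minimal prime of the completion.
Localization at $(z)$ inverts $f$, which kills $z$,
and the result is a field.
This completes the proof.
\end{proof}

\begin{thebibliography}{BIKR08}

\bibitem[Aus71]{Aus}
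M.~Auslander,
\emph{Representation dimension of Artin algebras},
Queen Mary College Mathematics Notes, London, 1971.

\bibitem[BFI20]{BFI}
R.-O.~Buchweitz, E.~Faber, and C.~Ingalls,
\emph{A McKay correspondence for reflection groups},
Duke Math. J. \textbf{169} (2020), 599--669.

\bibitem[BIKR08]{BIKR}
I.~Burban, O.~Iyama, B.~Keller, and I.~Reiten,
\emph{Cluster tilting for one-dimensional hypersurface singularities},
Adv. Math. \textbf{217} (2008), 2443--2484.

\bibitem[DFI15]{DFI}
H.~Dao, E.~Faber, and C.~Ingalls,
\emph{Noncommutative (crepant) desingularizations and the global spectrum of commutative rings},
Algebr. Represent. Theory \textbf{18} (2015), 633--664.

\bibitem[DITV15]{DITV}
H.~Dao, O.~Iyama, R.~Takahashi, and C.~Vial,
\emph{Non-commutative resolutions and Grothendieck groups},
J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[DR89]{DR}
V.~Dlab and C.~M.~Ringel,
\emph{Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring},
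Proc. Amer. Math. Soc. \textbf{107} (1989), 1--5.

\bibitem[Fos73]{Fos}
R.~M.~Fossum,
\emph{The divisor class group of a Krull domain},
Ergebnisse der Mathematik und ihrer Grenzgebiete, vol.~74, Springer-Verlag, 1973.

\bibitem[Iya03]{Iya}
O.~Iyama,
\emph{Rejective subcategories of artin algebras and orders},
preprint, 2003.

\bibitem[Leu07]{Leu}
G.~J.~Leuschke,
\emph{Endomorphism rings of finite global dimension},
Canad. J. Math. \textbf{59} (2007), 332--342.

\bibitem[LW12]{LW}
G.~J.~Leuschke and R.~Wiegand,
\emph{Cohen--Macaulay representations},
Mathematical Surveys and Monographs, vol.~181, American Mathematical Society, 2012.

\bibitem[VdB04]{VdB}
M.~Van den Bergh,
\emph{Non-commutative crepant resolutions},
The legacy of Niels Henrik Abel, Springer, Berlin, 2004, pp.~749--770.

\end{thebibliography}

\end{document}
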